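\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\begin{document}

\title[Complete manifolds with harmonic curvature]{Rigidity theorems for complete manifolds with harmonic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ricci tensor of a complete Riemannian manifold with harmonic curvature and nonnegative sectional curvature is shown to be parallel. It is enough that the $k$-th intermediate Ricci curvature be nonnegative for some $k<n/2$. As a consequence, a complete manifold with harmonic curvature and $\lfloor (n-1)/2\rfloor$-nonnegative curvature operator is locally symmetric. This removes compactness from theorems of Berger \& Ebin and of Tachibana, and removes the conditions at infinity required by Colombo, Mariani \& Rigoli. The proof adapts the gap function method of Magliaro, Mari, Roing \& Savas-Halilaj, with a conformal factor built from the heat flow of $\sup|\Ric|^2-|\Ric|^2$.
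\end{abstract}

\maketitle

\section{Introduction}

In what follows, $(M^n,g)$ is a connected Riemannian manifold without boundary, of dimension $n\ge 3$, with curvature tensor $\Rm$, scalar curvature $S$ and curvature operator $\mathfrak R$. We say that $\mathfrak R$ is \emph{$k$-nonnegative} (\emph{$k$-positive}) if the sum of its $k$ smallest eigenvalues is nonnegative (positive).

The metric $g$ has \emph{harmonic curvature} if $\dv\Rm=0$, that is, if its Levi-Civita connection is a Yang-Mills connection. Equivalently, $\Ric$ is a Codazzi tensor, and then $S$ is constant. Metrics with parallel Ricci tensor are examples, but there are others, even on compact manifolds; see Derdzi\'nski \cite{derdzinski}. Two classical theorems rule these out when $M$ is compact. If the sectional curvature is nonnegative, then $\nabla\Ric=0$ by a result of Berger \& Ebin \cite{bergerebin}, see \cite[16.9]{besse}. If $\mathfrak R\ge0$, then $M$ is locally symmetric by a result of Tachibana \cite{tachibana}. Tachibana's hypothesis was weakened to $\lfloor\frac{n-1}{2}\rfloor$-nonnegativity by Petersen \& Wink \cite{pw} for Einstein metrics, and by Colombo, Mariani \& Rigoli \cite{cmr} in general.

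We are concerned with the question whether these theorems hold when $M$ is only complete. It was taken up in \cite{cmr} and settled there for $n=3$. For $n\ge4$, local symmetry is obtained in \cite{cmr} under any one of the additional conditions
\begin{equation}\label{extra}
\int_1^\infty\frac{t\,\di t}{|B_t|}=\infty,\qquad
\lim_{t\to\infty}\frac1{|B_t|}\int_{B_t}|W|^p=0,\qquad
\mathfrak R^{(\lfloor\frac{n-1}{2}\rfloor)}\ge\frac{c}{1+r^2}\ \text{ for large }r.
\end{equation}
Here $B_t$ and $r$ are the balls about, and the distance from, a fixed point, $W$ is the Weyl tensor, $p\ge1$, $c>0$, and $\mathfrak R^{(k)}$ is the mean of the $k$ smallest eigenvalues of $\mathfrak R$. The first condition makes $M$ parabolic and the other two force $W=0$. The product $\R^3\times\Sph^2$ satisfies none of them.

To see where the difficulty lies, let $\lambda_i$ be the eigenvalues of $\Ric$ and $K_{ij}$ the sectional curvatures in an eigenframe. The compact case rests on the formula
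\begin{equation}\label{bochner}
\frac12\Delta|\Ric|^2=|\nabla\Ric|^2+\sum_{i<j}K_{ij}(\lambda_i-\lambda_j)^2,
\end{equation}
which makes $|\Ric|^2$ a bounded subharmonic function. If its supremum is attained, the strong maximum principle gives $\nabla\Ric=0$. If not, a maximum principle at infinity yields no contradiction, because the right-hand side vanishes on every product of Einstein manifolds. One has to exclude a manifold that approaches such a product $\R^l\times N$ at infinity without being one. For $l\ge3$, parabolicity is not available.

Magliaro, Mari, Roing \& Savas-Halilaj \cite{mmrs} overcame an obstacle of the same kind in extending Simons' pinching theorem to complete submanifolds of the sphere. They observed that the gap between the pinching constant and $|A|^2$, unless it vanishes identically, is a positive supersolution of a Schr\"odinger equation. Used as a conformal factor, it supplies the Ricci curvature that is missing for a Bonnet-Myers argument, so the submanifold is compact after all. We carry this idea over to the gap
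\[
u=\sup_M|\Ric|^2-|\Ric|^2 .
\]
In contrast with \cite{mmrs}, the Ricci tensor may now degenerate in several directions at once, and \eqref{bochner} gives no positive lower bound for $-\Delta u/u$. We recover such a bound for a time average of the heat flow of $u$, by means of a conservation law.

For $1\le k\le n-1$, we write $\Ric_k\ge0$ if
\[
\sum_{j=1}^k\sec(e_0\wedge e_j)\ge0\qquad\text{for all orthonormal } e_0,\dots,e_k,
\]
and $\Ric_k>0$ if the inequality is strict. Thus $\Ric_1\ge0$ means that the sectional curvature is nonnegative, and the condition becomes weaker as $k$ grows.

\begin{theorem}\label{main}
Let $(M^n,g)$ be a complete manifold with harmonic curvature. Suppose that the sectional curvature is nonnegative or, more generally, that $\Ric_k\ge0$ for some $k<n/2$. Then
\[
\nabla\Ric\equiv0 .
\]
The universal cover of $M$ is a Riemannian product $\R^l\times N_1\times\dots\times N_q$, with $l,q\ge0$, where the $N_j$ are compact Einstein manifolds of positive scalar curvature. Furthermore:
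\begin{itemize}
\item[(a)] if $\Ric>0$ at some point, then $M$ is compact;
\item[(b)] if $\Ric_k>0$ at some point, then $M$ is compact and Einstein.
\end{itemize}
\end{theorem}

\begin{remark}
Some comments are in order.
\begin{enumerate}[\rm(1)]
\item Nothing is assumed about volume growth, injectivity radius, or the decay or integrability of the curvature.
\item For $k\ge2$ we have not found the statement in the literature even for compact $M$. In that case it follows from \eqref{bochner} and Lemma \ref{algebra} below.
\item For $n=3$ the theorem is contained in \cite{cmr}, where $\Ric\ge0$ suffices. The proof there uses conformal flatness.
\item Other rigidity results for complete manifolds with harmonic curvature assume that the curvature is small in an integral sense, as in Kim \cite{kim}, or impose a condition on the curvature operator of the second kind that makes the metric Einstein, as in Fu, Lu \& Dai \cite{fld}.
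\item The conformal method used in \cite{mmrs} goes back to Fischer-Colbrie \cite{fc} and Shen \& Ye \cite{shenye}; see also Catino, Mastrolia \& Roncoroni \cite{catino}. Claim 3 below is their argument. The new part of the proof is the construction of the conformal factor, in Claims 1 and 2.
\end{enumerate}
\end{remark}

We now turn to Tachibana's theorem, for which none of the conditions \eqref{extra} turns out to be needed.

\begin{theorem}\label{tachibana}
Let $(M^n,g)$ be a complete manifold with harmonic curvature. Assume that either
\begin{itemize}
\item[$i)$] $\mathfrak R$ is $\lfloor\frac{n-1}{2}\rfloor$-nonnegative, or
\item[$ii)$] $n\ge5$ and $M\times\R$ has nonnegative isotropic curvature.
\end{itemize}
Then $M$ is locally symmetric. In case $i)$, if $\mathfrak R$ is $\lfloor\frac{n-1}{2}\rfloor$-positive at some point, then $M$ is a spherical space form.
\end{theorem}

For compact manifolds of dimension $n\le341$, Li \& Petersen \cite[Corollary A.3]{lipetersen} have recently obtained local symmetry when $\mathfrak R$ is only $\frac{2(n-1)}{3}$-nonnegative. We do not know whether their larger range extends to complete manifolds. Theorem \ref{tachibana} is deduced from Theorem \ref{main} in Section 3.

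\section{Proof of Theorem \ref{main}}

We begin with an algebraic lemma. Inequality \eqref{row} in its proof is the weight principle of \cite{pw}, applied to a single row. The rest is the familiar way of estimating the spectral gap of a Markov chain from the extreme entries of an eigenvector.

\begin{lemma}\label{algebra}
Let $1\le k<n/2$, and let $K_{ij}=K_{ji}$, $1\le i\ne j\le n$, be real numbers. Suppose that, for each $i$, any $k$ of the numbers $K_{ij}$, $j\ne i$, have nonnegative sum. Then, for every $x\in\R^n$,
\begin{equation}\label{coercive}
\sum_{i<j}|K_{ij}|(x_i-x_j)^2\le\Lambda\sum_{i<j}K_{ij}(x_i-x_j)^2,
\qquad\text{where}\quad\Lambda=\frac{n+2k}{n-2k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a_i\ge0$ be the $k$-th smallest entry of the $i$-th row. By adding a small positive constant to all the $K_{ij}$ and passing to the limit, we may assume that $a_i>0$. Since the $k$ smallest entries have nonnegative sum,
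\begin{equation}\label{deficit}
\sum_{j\ne i}(a_i-K_{ij})_+\le ka_i .
\end{equation}
Hence, for numbers $y_j\in[0,d]$,
\begin{equation}\label{row}
\sum_{j\ne i}K_{ij}y_j\ge a_i\Big(\sum_{j\ne i}y_j-kd\Big).
\end{equation}
Let $\theta$ be the minimum of $Q(x)=\sum_{i<j}K_{ij}(x_i-x_j)^2$ under the constraints $\sum a_ix_i=0$ and $\sum a_ix_i^2=1$. A minimizer $z$ satisfies
\[
\sum_{j\ne i}K_{ij}(z_i-z_j)=\theta a_iz_i\qquad\text{for all } i,
\]
because the multiplier of the linear constraint vanishes, as one sees by summing over $i$. Let $z_+$ and $z_-$ be the largest and the smallest entry of $z$, and put $d=z_+-z_->0$. Applying \eqref{row} to the two corresponding rows gives
\[
\theta z_+\ge\sum_{j=1}^n(z_+-z_j)-kd,\qquad -\theta z_-\ge\sum_{j=1}^n(z_j-z_-)-kd .
\]
Adding these inequalities, we find $\theta\ge n-2k$.

Both sides of \eqref{coercive} are unchanged if a constant is added to all the $x_i$, so we may assume $\sum a_ix_i=0$. By \eqref{deficit}, the negative parts $K_{ij}^-$ satisfy
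\[
\sum_{i<j}K^-_{ij}(x_i-x_j)^2\le2\sum_ix_i^2\sum_{j\ne i}K_{ij}^-\le2k\sum_ia_ix_i^2\le\frac{2k}{n-2k}\,Q(x).
\]
Since $|K_{ij}|=K_{ij}+2K_{ij}^-$, the lemma follows.
\end{proof}

Let $(M^n,g)$ be as in Theorem \ref{main}. We write $T=\Ric$ and identify symmetric $2$-tensors with endomorphisms. Components refer to an orthonormal frame, with $K_{ij}=R_{ijij}$ and $T_{ij}=R_{iaja}$. In tensor formulas, repeated indices are summed.

Lemma \ref{algebra} applies to the sectional curvatures of any orthonormal frame. Taking for $x$ a coordinate vector, we get
\begin{equation}\label{secbound}
\sum_{j\ne i}|K_{ij}|\le\Lambda\,T(e_i,e_i).
\end{equation}
In particular $0\le T\le Sg$, and the curvature is bounded. If $S=0$, then $M$ is flat and the theorem is clear. We therefore assume $S>0$.

Consider the self-adjoint operator on symmetric $2$-tensors given by
\[
(\Gamma h)_{ij}=\tfrac12(T_{ia}h_{aj}+T_{ja}h_{ai})-R_{iajb}h_{ab}.
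\]
If $h$ and $h'$ are diagonal in the same frame, with eigenvalues $h_i$ and $h_i'$, then
\begin{equation}\label{gamma}
\ip{\Gamma h}{h'}=\sum_{i<j}K_{ij}(h_i-h_j)(h'_i-h'_j).
\end{equation}
From \eqref{coercive}, \eqref{secbound} and $(h_i-h_j)^2\le2h_i^2+2h_j^2$, we deduce
\begin{equation}\label{gammabounds}
0\le\ip{\Gamma h}{h}\le2\Lambda\tr(Th^2).
\end{equation}
Set
\[
Z=\Gamma T,\qquad D=|\nabla T|^2+\ip{\Gamma T}{T},\qquad u=\sup_M|T|^2-|T|^2 .
\]
The Cauchy-Schwarz inequality for the nonnegative form $\Gamma$ gives, for every symmetric $h$,
\begin{equation}\label{cs}
\ip{Z}{h}^2\le2\Lambda\,D\,\tr(Th^2),\qquad\text{and in particular}\qquad|Z|^2\le2\Lambda S\,D .
\end{equation}

The last identity in the next lemma is the conservation law mentioned in the Introduction.

\begin{lemma}\label{identities}
We have $\Delta T=Z$, $\Delta u=-2D$ and $\nabla u=-2\dv Z$.
\end{lemma}

\begin{proof}
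The tensor $\nabla T$ is totally symmetric and trace-free. By the Ricci identity,
\[
\Delta T_{ij}=\nabla_a\nabla_iT_{aj}=\nabla_i\nabla_aT_{aj}+T_{ia}T_{aj}-R_{iajb}T_{ab}=Z_{ij}.
\]
Hence $\frac12\Delta|T|^2=D$, which is \eqref{bochner}. Next,
\[
\nabla_i(T_{ia}T_{aj})=T_{ia}\nabla_jT_{ia}=\tfrac12\nabla_j|T|^2,
\qquad
\nabla_i(R_{iajb}T_{ab})=R_{iajb}\nabla_iT_{ab}=0 .
\]
In the second chain we used $\dv\Rm=0$, and then the symmetry of $\nabla_iT_{ab}$ in $i$ and $a$. Thus $\dv Z=\frac12\nabla|T|^2$.
\end{proof}

All covariant derivatives of $\Rm$ are bounded. Indeed, harmonic curvature implies $\Delta\Rm=\Rm*\Rm$, and the Bernstein argument of Shi \cite{shi} applies. If the derivatives of order less than $j$ are bounded and $A$ is a large constant, then $G=(A+|\nabla^{j-1}\Rm|^2)|\nabla^j\Rm|^2$ satisfies $\Delta G\ge cG^2-C$ with $c>0$. On a complete manifold with $\Ric\ge0$, this forces $G$ to be bounded.

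Let $P_t$ be the heat semigroup. We shall use the following facts, which hold on any complete manifold with $\Ric\ge0$.
\begin{enumerate}[\rm(H1)]
\item $P_t$ is symmetric, $P_t1=1$, and $|\nabla P_tF|\le P_t|\nabla F|$ for bounded Lipschitz $F$; see \cite{bgl}.
\item If $F$ is bounded and superharmonic, then $P_tF\downarrow\inf F$ as $t\to\infty$; see Li \cite{li}. Indeed, $P_tF$ decreases to a bounded harmonic function lying between $\inf F$ and $F$, and this function is constant by Yau's Liouville theorem.
\item (Li \& Yau \cite{liyau}) A positive solution $\phi$ of the heat equation on $M\times(0,\infty)$ satisfies
\[
\phi(y,s)\le\phi(x,t)\,(t/s)^{n/2}\,e^{d(x,y)^2/4(t-s)}\qquad\text{for } 0<s<t.
\]
\item (Souplet \& Zhang \cite{sz}) If $0<\phi\le L$ solves the heat equation on $B_R(x)\times[t-\tau,t]$, then at $(x,t)$
\[
|\nabla\ln\phi|\le C(n)\big(R^{-1}+\tau^{-1/2}\big)\big(1+\ln(L/\phi)\big).
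\]
\end{enumerate}

The function $u$ is bounded and superharmonic, with $\inf u=0$. There are two cases.

\textbf{Case 1:} $u$ vanishes at some point. The strong maximum principle gives $u\equiv0$, so $D\equiv0$ and $\nabla T\equiv0$. By de Rham's theorem, the universal cover splits along the eigenspaces of $T$. The factor belonging to the eigenvalue $0$ is flat by \eqref{secbound}. The other factors are Einstein with positive scalar curvature, hence compact by Myers' theorem. This proves the splitting and (a). In a nontrivial product, one of two complementary factors has dimension at least $n/2>k$. Choosing $e_1,\dots,e_k$ tangent to it and $e_0$ tangent to the other shows that $\Ric_k>0$ fails at every point. This proves (b).

\textbf{Case 2:} $u>0$ on $M$. We shall show that $M$ is compact, which is absurd because $\inf u=0$. Below, $C$ denotes positive constants that may depend on $(M,g)$, but not on the time $t$ or on the parameter $\eps$ to be introduced. The argument consists of three claims.

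\textbf{Claim 1:} \emph{There is $\mu>0$ such that, at every point, each eigenvalue $\lambda\le\mu$ of $T$ satisfies $\lambda\le Cu$.}

\begin{proof}[Proof of Claim 1]
For a polynomial $p$, let $F_p=\tr p(T)$. Then $\Delta F_p$ differs from $\ip{p'(T)}{\Delta T}$ by terms bounded by a constant times $|\nabla T|^2$. By \eqref{gamma} and \eqref{coercive},
\[
|\ip{p'(T)}{\Gamma T}|\le\max_{[0,S]}|p''|\sum_{i<j}|K_{ij}|(\lambda_i-\lambda_j)^2\le\Lambda\max_{[0,S]}|p''|\,\ip{\Gamma T}{T}.
\]
So there is a constant $C_p$ with $|\Delta F_p|\le2C_pD$, and both functions $C_pu\pm F_p$ are bounded and superharmonic. By (H2), $P_tu\to0$ and $P_tF_p\to c_p$, where
\[
c_p=\inf(C_pu+F_p)=-\inf(C_pu-F_p).
\]
Consequently,
\begin{equation}\label{pinning}
|F_p-c_p|\le C_pu\qquad\text{on } M.
\end{equation}
Choose a sequence of points along which $u\to0$ and the eigenvalues of $T$ converge to numbers $\mu_1,\dots,\mu_n\ge0$. Their sum is $S>0$. By \eqref{pinning}, $c_p=\sum_ip(\mu_i)$ for every $p$. Now take
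\[
p(x)=x\prod_{\mu_i>0}(x-\mu_i)^2,\qquad\mu=\tfrac12\min\{\mu_i:\mu_i>0\}.
\]
Then $c_p=0$ and $p\ge0$ on $[0,\infty)$, so $p(\lambda)\le C_pu$ for each eigenvalue $\lambda$ of $T$. As $x\le Cp(x)$ on $[0,\mu]$, the claim follows.
\end{proof}

Fix a smooth function $b:\R\to[0,1]$ with $b=0$ on $(-\infty,\mu/2]$ and $b=1$ on $[\mu,\infty)$, and put $B=b(T)$. This is a smooth field of symmetric endomorphisms commuting with $T$. By Claim 1 and the choice of $b$,
\begin{equation}\label{Bprop}
T\le Cu\,g+SB^2,\qquad T(BX,BX)\ge\frac\mu2|BX|^2\quad\text{for all } X\in TM.
\end{equation}
The map $h\mapsto b(h)$ on symmetric matrices is smooth and $O(n)$-equivariant. The chain rule, Lemma \ref{identities} and \eqref{cs} therefore give
\begin{equation}\label{Bder}
|\nabla B|\le C\sqrt D,\qquad|\Delta B|\le C\big(|Z|+|\nabla T|^2\big)\le C\big(\sqrt D+D\big).
\end{equation}

\textbf{Claim 2:} \emph{Let $c=\mu/8$. The integral
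\[
v=\int_0^\infty e^{ct}\,P_tu\,\di t
\]
defines a smooth positive function on $M$, and $\Delta v\le-cv$.}

\begin{proof}[Proof of Claim 2]
Fix $o\in M$ and $\eps\in(0,1)$. The function $\phi_0=e^{-\eps d(o,\cdot)}$ is integrable by Bishop's volume comparison. Set
\[
\phi=P_t\phi_0,\qquad V=\nabla\ln\phi,\qquad Y=BV .
\]
By (H1), $|Y|\le|V|\le\eps$. We shall study
\[
m(t)=\int_Mu\,\phi=\int_M\phi_0\,P_tu,\qquad y(t)=\int_M\phi\,|Y|^2 .
\]
By (H2), $m(t)$ decreases to $0$. Our aim is to show that it does so exponentially.

We first justify the computations below. For $t\ge1$, (H3) and $|V|\le1$ give $\phi\le C\phi(x,t)$ on $B_1(x)\times[t-\frac12,t]$. Since $\Rm$ and its derivatives are bounded, we may apply interior parabolic estimates to the pull-back of $\phi$ by $\exp_x$, on a ball of fixed radius. They yield $|\nabla^j\phi|\le C_j\phi$ for all $j$ and $t\ge1$. Thus every integrand below is the integrable function $\phi$ times a quantity that is bounded together with its derivatives. For $t\ge1$ we may therefore integrate by parts and differentiate under the integral sign. In particular,
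\begin{equation}\label{mprime}
m'=-2\int_M\phi D,\qquad\text{so that}\qquad m(t)=2\int_t^\infty\!\!\int_M\phi D .
\end{equation}
Let $\mathcal L=\partial_t-\Delta-2\nabla_V$. For any function $F$ we have $(\partial_t-\Delta)(\phi F)=\phi\,\mathcal LF$. Differentiating the equation $\partial_t\ln\phi=\Delta\ln\phi+|V|^2$ gives
\begin{equation}\label{LV}
\mathcal LV=-TV,\qquad\mathcal L|V|^2=-2|\nabla V|^2-2T(V,V).
\end{equation}

\emph{Step 1: the conservation law.} Let $h=\phi^{-1}\nabla^2\phi=\nabla V+V\otimes V$. By Lemma \ref{identities} and \eqref{cs},
\[
\int_M\phi D=\frac12\int_M\ip{\nabla u}{\nabla\phi}=\int_M\phi\,\ip{Z}{h}
\le\frac12\int_M\phi D+\Lambda\int_M\phi\tr(Th^2).
\]
By \eqref{Bprop}, $\tr(Th^2)\le Cu|h|^2+S|Bh|^2$. Moreover,
\[
Bh(e_i)=\nabla_iY-(\nabla_iB)V+V_iY .
\]
Using \eqref{Bder} and $|V|\le\eps$, we obtain
\begin{equation}\label{step1}
\int_M\phi D\le C\int_M\phi\,\Big\{u\big(|\nabla V|^2+|V|^4\big)+|\nabla Y|^2+|Y|^2+\eps^2D\Big\}.
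\end{equation}

\emph{Step 2: the terms containing $u$.} We show that, for $t\ge1$,
\begin{equation}\label{step2}
\int_t^\infty\!\!\int_Mu\,\phi\,\big(|\nabla V|^2+|V|^4\big)\le C\eps^2m(t).
\end{equation}
Since $\Delta u\le0$ and $T\ge0$, \eqref{LV} implies
\[
\frac{\di}{\di t}\int_Mu\,\phi|V|^2=\int_M\phi|V|^2\Delta u+\int_Mu\,\phi\,\mathcal L|V|^2\le-2\int_Mu\,\phi|\nabla V|^2 .
\]
As $\int_Mu\,\phi|V|^2\le\eps^2m$, integration in time bounds the first term in \eqref{step2}.

For the second term, fix $x\in M$ and $s>0$. Applying (H3) to $\phi(\cdot,t+\cdot)$, we get
\[
\phi\le L:=2^ne^{1/4}\,\phi(x,t+2s)\qquad\text{on } B_{\sqrt s}(x)\times[t+s/2,\,t+s].
\]
The function $z(1-\ln z)^4$ is bounded on $(0,1]$, so (H4) gives
\[
\big(\phi|V|^4\big)(x,t+s)\le Cs^{-2}\phi(x,t+2s).
\]
We multiply by $u$ and integrate over $M$. Recalling that $|V|\le\eps$ and that $m$ is nonincreasing, we find
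\[
\int_M\big(u\,\phi|V|^4\big)(\cdot,t+s)\le\min\{\eps^4,Cs^{-2}\}\,m(t).
\]
Integrating over $s\in(0,\infty)$ completes the proof of \eqref{step2}.

\emph{Step 3: the terms containing $Y$.} Since $B$ commutes with $T$ and does not depend on time, \eqref{LV} gives
\begin{align*}
\mathcal LY&=-TY-(\Delta B)V-2(\nabla_iB)\nabla_iV-2(\nabla_VB)V\\
&=-TY+(\Delta B)V-2\phi^{-1}\nabla_i\big(\phi\,(\nabla_iB)V\big).
\end{align*}
Now $y'=\int_M\phi\,\mathcal L|Y|^2$ and $\mathcal L|Y|^2=2\ip{\mathcal LY}{Y}-2|\nabla Y|^2$. After an integration by parts,
\[
y'=\int_M\phi\,\Big\{-2|\nabla Y|^2-2T(Y,Y)+2\ip{(\Delta B)V}{Y}+4\ip{(\nabla_iB)V}{\nabla_iY}\Big\}.
\]
By \eqref{Bprop}, $2T(Y,Y)\ge\mu|Y|^2$. By \eqref{Bder}, $|Y|\le|V|\le\eps$ and Young's inequality,
\[
2\ip{(\Delta B)V}{Y}\le\frac\mu2|Y|^2+C\eps^2D,\qquad
4\ip{(\nabla_iB)V}{\nabla_iY}\le|\nabla Y|^2+C\eps^2D .
\]
In view of \eqref{mprime}, there is a constant $C_1$ such that
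\begin{equation}\label{step3}
\big(y+C_1\eps^2m\big)'\le-\int_M\phi|\nabla Y|^2-\frac\mu2\,y .
\end{equation}

\emph{Step 4: exponential decay.} Integrating \eqref{step3} over $[t,\infty)$ gives
\[
\int_t^\infty\!\!\int_M\phi\,\big(|\nabla Y|^2+|Y|^2\big)\le C\big(y(t)+\eps^2m(t)\big).
\]
We integrate \eqref{step1} over the same interval and insert this estimate, \eqref{mprime} and \eqref{step2}. The result is
\[
m(t)\le C_2\big(y(t)+\eps^2m(t)\big)\qquad\text{for } t\ge1 .
\]
The constants $C_1$ and $C_2$ do not depend on $\eps$. Fix $\eps$ so small that $2C_2\eps^2\le1$ and $2C_1C_2\eps^2\le1$. Then $m\le2C_2y$, and the function $E=y+C_1\eps^2m$ satisfies $E\le2y$. Hence \eqref{step3} yields $E'\le-\frac\mu4E$, and therefore
\begin{equation}\label{decay}
\int_M\phi_0\,P_tu=m(t)\le2C_2E(1)\,e^{-\mu(t-1)/4}\qquad\text{for } t\ge1 .
\end{equation}
Since $c<\mu/4$, the integral defining $v$ converges in $L^1_{\rm loc}(M)$, and $e^{ct}P_tu\to0$ in $L^1_{\rm loc}(M)$. Integrating by parts in $t$, we obtain
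\[
\Delta v=\int_0^\infty e^{ct}\,\partial_tP_tu\,\di t=-u-cv
\]
in the sense of distributions. By elliptic regularity $v$ is smooth, and $v\ge\int_0^1P_tu\,\di t>0$.
\end{proof}

\textbf{Claim 3:} \emph{$M$ is compact.}

\begin{proof}[Proof of Claim 3]
Following \cite{fc,shenye,mmrs}, we pass to the conformal metric
\[
\bar g=v^{2\beta}g=e^{2\rho}g,\qquad\beta=\frac2{n-1},\qquad\rho=\beta\ln v .
\]
Suppose that $M$ is not compact. Given $a>0$, choose a relatively compact smooth domain $\Omega$ containing the closed $g$-ball of radius $a$ about $o$. A $\bar g$-shortest curve from $o$ to $\partial\Omega$ is a $\bar g$-geodesic of $g$-length greater than $a$. Let $\gamma:[0,a]\to\Omega$ be its initial part, parametrized by $g$-arclength $s$. The second variation of $\bar g$-length gives
\begin{equation}\label{secondvar}
\int_0^ae^{-\rho}\big\{(n-1)\varphi_s^2-\varphi^2\,\overline{\Ric}(\gamma_s,\gamma_s)\big\}\,\di s\ge0
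\end{equation}
for all smooth $\varphi$ vanishing at $0$ and $a$. Along a $\bar g$-geodesic one has (see \cite[Appendix]{enr})
\[
\overline{\Ric}(\gamma_s,\gamma_s)=\Ric(\gamma_s,\gamma_s)-(n-2)\rho_{ss}-\Delta\rho .
\]
Here $\Ric\ge0$, and Claim 2 gives $-\Delta\rho\ge\beta c+\frac{n-1}{2}\rho_s^2$. We take $\varphi=e^{\rho/2}\psi$ in \eqref{secondvar} and integrate the term $\psi^2\rho_{ss}$ by parts. By Young's inequality,
\[
\beta c\int_0^a\psi^2\,\di s\le\int_0^a\Big\{(n-1)\psi_s^2-(n-3)\psi\psi_s\rho_s-\frac{n-1}{4}\psi^2\rho_s^2\Big\}\di s
\le2(n-1)\int_0^a\psi_s^2\,\di s .
\]
The choice $\psi=\sin(\pi s/a)$ gives $a\le(n-1)\pi/\sqrt c$. This is a contradiction, since $a$ was arbitrary.
\end{proof}

On a compact manifold $u$ attains its infimum $0$, so Case 2 does not occur. Theorem \ref{main} is proved.

\begin{remark}
We record where the hypotheses were used.
\begin{itemize}
\item[$i)$] In proving $\nabla\Ric=0$, the assumption $\Ric_k\ge0$ entered only through \eqref{coercive}. So $\Ric$ is parallel on every complete manifold with harmonic curvature on which \eqref{coercive} holds in all orthonormal frames, with some constant $\Lambda$.
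\item[$ii)$] It matters that $T$ is the Ricci tensor, and not an arbitrary Codazzi tensor of constant trace. This is used in the conservation law, in the upper bound in \eqref{gammabounds}, and in \eqref{LV}.
\item[$iii)$] Claim 3 needs only a positive lower bound for $\Ric-\beta(\Delta v/v)g$. Since $\Ric\ge0$ in our setting, it could also be deduced from Claim 2 by Cheng's eigenvalue comparison theorem.
\end{itemize}
\end{remark}

\section{The locally symmetric case}

We use two theorems on compact manifolds. The first is due to Colombo, Mariani \& Rigoli \cite{cmr}: a compact manifold of dimension $n\ge3$ with harmonic curvature and $\lfloor\frac{n-1}{2}\rfloor$-nonnegative curvature operator is locally symmetric, and it is a spherical space form if the curvature operator is $\lfloor\frac{n-1}{2}\rfloor$-positive at some point. The second is due to Brendle \cite{brendle}: a compact Einstein manifold of dimension at least $4$ with nonnegative isotropic curvature is locally symmetric.

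\begin{proof}[Proof of Theorem \ref{tachibana}]
Assume $i)$, and let $k=\lfloor\frac{n-1}{2}\rfloor<n/2$. If $e_0,\dots,e_k$ are orthonormal, so are the bivectors $e_0\wedge e_j$, $1\le j\le k$. The trace of $\mathfrak R$ on their span is at least the sum of its $k$ smallest eigenvalues, so $\Ric_k\ge0$. By Theorem \ref{main}, the universal cover of $M$ is $\R^l\times N$ with $N$ compact. The compact manifold $(\R^l/\mathbb Z^l)\times N$ has the same universal cover as $M$, and hence satisfies the same pointwise hypotheses. Both conclusions now follow from the first theorem above.

Assume $ii)$. The condition on $M\times\R$ reads
\[
R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\ge0
\]
for all orthonormal $4$-frames. Taking $e_4$ tangent to $\R$, we get $K_{13}+K_{23}\ge0$ for all orthonormal $e_1,e_2,e_3$ tangent to $M$. Thus $\Ric_2\ge0$, and Theorem \ref{main} applies because $2<n/2$. The Einstein factors $N_j$ of dimension at most $3$ have constant curvature. The others are compact and inherit nonnegative isotropic curvature, so they are locally symmetric by Brendle's theorem. Hence $M$ is locally symmetric.
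\end{proof}

\end{document}
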